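\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Global solutions of the nonlocal NLS equation beyond blow-up\\ for large non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlocal nonlinear Schr\"odinger equation
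$\I q_t+q_{xx}+2\sigma q^2\,\overline{q(-x,t)}=0$
with arbitrary initial data in the modulation space $M^{\infty,1}(\R)$. No decay, smallness or spectral assumption is made. We prove that every blow-up can be removed by a Darboux transformation of finite order, and that the solution has exactly one continuation to all times with this property. Its blow-up set is closed and nowhere dense. The continuation depends meromorphically on the data, and it is conservative for $H^1$ data on the line and on the circle. We also show that smooth decaying data can blow up on an interval or on a Cantor set.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the nonlocal nonlinear Schr\"odinger (NNLS) equation
\begin{subequations}\label{ivp}
\begin{align}
\label{nnls}
&\I\partial_tq(x,t)+\partial_x^2q(x,t)+2\sigma q^2(x,t)\overline{q(-x,t)}=0,\qquad x,t\in\R,\quad\sigma=\pm1,\\
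&q(x,0)=q_0(x),
\end{align}
\end{subequations}
where $q_0$ belongs to the modulation space $M^{\infty,1}(\R)$. Its norm is
\[
\|f\|_{M^{\infty,1}}=\sum_{j\in\mathbb Z}\|\chi(-\I\partial_x-j)f\|_{L^\infty},
\qquad \chi\in C_c^\infty(\R;\R),\quad \sum_{j\in\mathbb Z}\chi(\xi-j)=1.
\]
This space contains $H^1(\R)$, the periodic $H^1$ functions and $W^{2,\infty}(\R)$. It thus includes decaying, periodic, smooth step-like and smooth quasi-periodic profiles, as well as profiles with no asymptotic behavior at all.

Equation \eqref{nnls} and its inverse scattering transform are due to Ablowitz and Musslimani \cite{AMP,AMN}. Its conserved quantities have no sign, and its solitons can blow up in finite time, even when they are small in $H^s$ \cite{G17}. Singularities also occur on step-like and periodic backgrounds \cite{RS21,Sa18}. Global regular solutions are known for decaying data that are small in $L^1$ \cite{ZF,RS,Ta26}, and for data with Fourier support in a half-line \cite{CLW}.

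Rybalko and Shepelsky \cite{RS} asked how a solution of the general Cauchy problem should be continued after it blows up. They defined a continuation through a Riemann--Hilbert problem and constructed it for a class of data in $H^{1,1}(\R)$. For these data the two spectral functions have equal finite numbers of zeros, all simple and nonreal, and the reflection coefficients left after removing the zeros have modulus less than one. Their solution is a global regular solution with finitely many solitons added to it. For the \emph{local} NLS equation, global solutions with general non-decaying data were recently obtained by Kotani, Wang, Xu and Zhang \cite{KWXZ} and by Klaus \cite{Kl26}. Both proofs use positivity to exclude singularities, and this is not available for \eqref{nnls}.

Our goal is to answer the question of \cite{RS} for every $q_0\in M^{\infty,1}(\R)$. We call $q$ a \emph{Darboux solution} if, locally in time, it is a Darboux transform of finite order of a regular solution (Definition \ref{def-sol}). The main result, Theorem \ref{th-main}, states that
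\begin{center}
\emph{for every $q_0\in M^{\infty,1}(\R)$, problem \eqref{ivp} has exactly one global Darboux solution.}
\end{center}
Thus the mechanism by which solitons blow up accounts for every blow-up in this space. The blow-up set is nowhere dense and never contains a whole line $t=\mathrm{const}$. The solution also has a description that does not mention Darboux transformations: the Picard series for the data $\lambda q_0$ extends meromorphically to all $\lambda\in\C$, and $q$ is its value at $\lambda=1$ (Corollary \ref{cor}).

The construction uses no scattering data. Let $\Phi_t$ be the local flow. We find a Darboux transformation $\cD_h$ of order two that commutes with $\Phi_t$ and is, up to sign, a Crank--Nicolson scheme with step $h$. Formally,
\begin{equation}\label{idea}
\Phi_{nh}=\cD_h^{\,n}\circ(\cD_h^{-1}\circ\Phi_h)^n.
\end{equation}
If $nh$ is fixed and $h$ is small, the second factor is close to $\pm$ the identity near any given datum, so it creates no singularity. The first factor is a Darboux transformation of order $2n$. It is a ratio of finite determinants, which still makes sense when the denominator has zeros. Uniqueness comes from a unique continuation property of Darboux transforms.

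Splitting off a commuting flow close to the identity is the idea of the method of Killip and Vi\c{s}an \cite{KV}. The use of Darboux transformations as time discretizations is classical \cite{Su}, and rational approximation of the flow appears in \cite{KWXZ}, within the framework of \cite{SW}. Our unique continuation argument is of Borg--Marchenko type, cf.\ \cite{Be}.

Section \ref{s2} sets up the Lax pair and Darboux transformations for bounded potentials. In Section \ref{s3} we define Darboux solutions and prove that they are unique (Theorem \ref{th-uniq}). Section \ref{s4} proves global existence (Theorem \ref{th-main}), meromorphic dependence on the data (Theorem \ref{th-mero}) and the conservation laws (Theorem \ref{th-cons}). In Section \ref{s5} we show that the blow-up set need not be discrete (Theorem \ref{th-ex}). Two computations with the Lax pair are given in the appendices.

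\section{Lax pair and Darboux transformations}\label{s2}

\subsection{Regular solutions}

Let $\sigma_3=\operatorname{diag}(1,-1)$ and $U=\left(\begin{smallmatrix}0&q\\-r&0\end{smallmatrix}\right)$, with independent functions $q$ and $r$. The Ablowitz--Kaup--Newell--Segur system
\begin{equation}\label{akns}
U_t=\I\sigma_3(U_{xx}-2U^3)
\end{equation}
is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
E_x=AE,\quad E_t=BE,\qquad A=-\I k\sigma_3+U,\quad B=2kA+\I\sigma_3(U_x-U^2).
\end{equation}
For a matrix function $f$ put
\[
f^\sharp(x,t,k)=\Lambda\overline{f(-x,t,-\bar k)}\Lambda^{-1},\qquad
\Lambda=\begin{pmatrix}0&\sigma\\1&0\end{pmatrix}.
\]
The map $(U,E)\mapsto(-U^\sharp,E^\sharp)$ preserves \eqref{akns} and \eqref{lax}. We call $U$ \emph{symmetric} if $U=-U^\sharp$. This means that $r(x,t)=\sigma\overline{q(-x,t)}$, and then \eqref{akns} is \eqref{nnls}. We write $z=(x,t)$. The letter $J$ denotes an interval of time, open unless stated otherwise.

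Throughout, $X$ is one of the spaces $M^{\infty,1}(\R)$, $H^1(\R)$ and $H^1(\mathbb T)$, where $\mathbb T$ is a circle of any length. The last two embed in the first. Let $X^m$ consist of the functions with $m$ derivatives in $X$, and let $X^\infty=\bigcap X^m$. After multiplying the norms by constants, $X$ and each $X^m$ have the following properties.
\begin{enumerate}
\item[(X1)] $X$ is a Banach algebra of continuous functions, with $\|f\|_{L^\infty}\le\|f\|$. Translations form a strongly continuous group of isometries, the map $f\mapsto\overline{f(-\,\cdot)}$ is an isometry, and $X^\infty$ is dense.
\item[(X2)] For real smooth $\phi$, the Fourier multiplier $e^{\I\phi(\xi)}$ has norm at most $c(1+\|\phi''\|_{L^\infty})$. The group $e^{\I t\partial_x^2}$ is strongly continuous.
\end{enumerate}
For $M^{\infty,1}$ these facts are standard, see \cite{BGOR,Kl26}. The bound in (X2) is obtained by subtracting from $\phi$ a tangent line on each unit frequency interval, which only produces a translation and a constant phase.

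Let $X_+=\C\oplus X$ be the algebra with a unit adjoined. Matrices over $X_+$ carry the maximal row sum norm. We write $\cX$ and $\cX^m$ for the off-diagonal matrices over $X$ and $X^m$.

A \emph{regular solution} on $J$ is a function $U\in C(J;\cX)$ that satisfies \eqref{akns} in distributions or, equivalently, in Duhamel form. By (X1), (X2) and the contraction principle, it is determined by its value at one time. For every $R$ there is $\delta(R)>0$ such that the flow $\Phi_t$ is a bounded holomorphic map from the ball $\|U\|<R$ to $C([-\delta,\delta];\cX)$. On this ball
\begin{equation}\label{lip-flow}
\operatorname{Lip}\big(\Phi_t-e^{\I t\sigma_3\partial_x^2}\big)\le c_R|t|.
\end{equation}
The flow commutes with translations and with the maps $U\mapsto-U$ and $U\mapsto-U^\sharp$. Like every holomorphic map that commutes with translations, it preserves $\cX^\infty$. We call solutions with values in $\cX^\infty$ \emph{smooth}. On a compact time interval every regular solution is a limit of smooth ones.

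\subsection{Weyl matrix and wave functions}

Let $U\in\cX$ and $|\Im k|>2\|U\|$. By (X1), the operator $(\partial_x+2\I k\sigma_3)^{-1}$ has norm at most $1/(2|\Im k|)$ on $\cX$. Hence the contraction principle gives a unique solution $Z\in\cX$ with $\|Z\|\le1/2$ of the Riccati equation
\begin{equation}\label{ric}
Z_x+2\I k\sigma_3Z=U-ZUZ.
\end{equation}
It is holomorphic in $(U,k)$, and $\|Z\|\le\|U\|/|\Im k|$. The \emph{Weyl matrix} $W=I+Z$ diagonalizes the first equation in \eqref{lax}:
\[
W^{-1}(AW-W_x)=D,\qquad D=-\I k\sigma_3+UZ.
\]
Objects that belong to a second potential $\tilde U$ or $U'$ carry a tilde or a prime.

\begin{lemma}\label{l-diag}
Let $U,\tilde U\in\cX$ and $|\Im k|>2\max(\|U\|,\|\tilde U\|)$. If $G(x)$ is a bounded solution of $G_x=\tilde AG-GA$ on $\R$, then $\Delta=\tilde W^{-1}GW$ is diagonal and $\Delta_x=(\tilde U\tilde Z-UZ)\Delta$.
\end{lemma}

\begin{proof}
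We have $\Delta_x=\tilde D\Delta-\Delta D$. An off-diagonal entry $f$ of $\Delta$ therefore solves $f_x=a(x)f$, where $\Re a$ has constant sign and $|\Re a|\ge|\Im k|$. Since $f$ is bounded on $\R$, it vanishes.
\end{proof}

A regular solution need not be differentiable. We therefore use the $x$-equation to rewrite the $t$-equation in \eqref{lax} as
\begin{equation}\label{weak}
E_t=(\I\sigma_3UE)_x+(-2\I k^2\sigma_3+3kU-2\I\sigma_3U^2)E.
\end{equation}
Let $U$ be continuous on an open subset of $\R^2$. A \emph{wave function} of $U$ is a continuous invertible matrix $E(z,k)$, entire in $k$, that satisfies $E_x=AE$ classically and \eqref{weak} in distributions. On a rectangle, take a test function $\rho(x)\ge0$ with integral one and put $\langle E\rangle=\int\rho E\,dx$. Then $\langle E\rangle$ is $C^1$ in $t$, and
\begin{equation}\label{avg}
\frac{d}{dt}\langle E\rangle=\int\big(-\I\rho'\sigma_3U+\rho\,(-2\I k^2\sigma_3+3kU-2\I\sigma_3U^2)\big)E\,dx.
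\end{equation}
Two wave functions of $U$ on a rectangle satisfy $E'=EK(k)$ with $K$ entire and invertible. Indeed, $K=E^{-1}E'$ is independent of $x$. If $\rho$ has small support, then locally $K=\langle E\rangle^{-1}\langle E'\rangle$, and \eqref{avg} gives $K_t=0$.

\begin{proposition}\label{p-wave}
A regular solution $U$ on $J$ has a wave function on $\R\times J$. Let $E$ be any wave function, fix $z_1=(x_1,t_1)$, and put
\[
E_1(z,k)=E(z,k)E(z_1,k)^{-1},\qquad\theta=k(x-x_1)+2k^2(t-t_1).
\]
\begin{enumerate}[(i)]
\item If $|\Im k|>2\|U(s)\|$ for all $s$ between $t_1$ and $t$, then
\[
E_1(z,k)=W(z,k)\,e^{\beta(z,k)-\I\theta\sigma_3}\,W(z_1,k)^{-1}.
\]
Here $\beta$ is diagonal and holomorphic in $k$. For each $z$ it tends to zero as $k\to\infty$ in $\Sigma=\{|\Im k|\ge|k|/2\}$.
\item Put $P=E(z,0)$, $S=P^{-1}\sigma_3P$ and $\hat U=P^{-1}UP$. Then $F=P^{-1}E$ is $C^1$ in $z$, and
\[
F_x=-\I kSF,\qquad F_t=(-2\I k^2S+2k\hat U)F.
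\]
In particular, $E_1(z,k)^{\pm1}=O(e^{c|k|^2})$ for each $z$.
\item $E_1$ depends continuously on $U$, locally uniformly in $(z,k)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{appA}.

\subsection{Darboux transformations}

We recall rational dressing \cite{FT,TU} in a form that allows multiple spectral points. Let $E$ be a wave function of a regular solution $U$ on $J$. Let $C(k)$ be a polynomial matrix whose determinant is monic of degree $2N$, $N\ge0$. Consider the $\C[k]$-module of polynomial rows
\[
\cL_z=\{p\in\C[k]^2:\ p\,E(z,\cdot)\,C^{-1}\text{ is entire}\}.
\]
By the Smith normal form of $C$, this module is defined by $2N$ linear conditions on the jets of $pE$ at the zeros of $\det C$. On rows of degree less than $N$ these conditions form a square system, whose determinant $\tau(z)$ is continuous. If $\tau(z)\ne0$, there is a unique monic matrix polynomial
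\[
G(z,k)=k^NI+G_1(z)k^{N-1}+\dots+G_N(z)
\]
with rows in $\cL_z$. For $N=0$ we set $\tau=1$ and $G_1=0$.

\begin{definition}\label{def-dt}(Darboux transform).
The pair $(\cB,Q)$, where
\[
\cB=\{z\in\R\times J:\tau(z)=0\},\qquad Q=U+\I[\sigma_3,G_1]\quad\text{outside }\cB,
\]
is a Darboux transform of $U$ of order $N$. We call $\cB$ its blow-up set and write $\cB_t=\{x:(x,t)\in\cB\}$.
\end{definition}

The determinant of any two rows in $\cL_z$ is divisible by $\det C$. Suppose that some monic $G$ of degree $N$ has its rows in $\cL_z$. Then $\det G=\det C$, so $GEC^{-1}$ is invertible for all $k$, and $\cL_z=\C[k]^2G$. This module has no nonzero row of degree less than $N$. Therefore
\begin{equation}\label{crit}
z\notin\cB\iff\text{some monic matrix polynomial of degree $N$ has its rows in }\cL_z.
\end{equation}
In particular, if $z_l\notin\cB$, $z_l\to z$, and the coefficients of $G(z_l,\cdot)$ are bounded, then $z\notin\cB$.

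\begin{proposition}\label{p-dt}
Outside $\cB$, the function $Q$ is continuous and solves \eqref{akns} in distributions, and $\tilde E=GEC^{-1}$ is a wave function of $Q$. In particular,
\begin{equation}\label{Gx}
G_x=(-\I k\sigma_3+Q)G-GA.
\end{equation}
If $U$ is smooth, then $Q$ is $C^\infty$ outside $\cB$.
\end{proposition}

The proof is in Appendix \ref{appB}.

\section{Solutions with blow-up points}\label{s3}

\begin{definition}\label{def-sol}(Darboux solution).
Let $0\in J$ and $U_0\in\cX$. A Darboux solution on $J$ with initial value $U_0$ consists of a set $\cB\subset\R\times J$ and a function $Q$ on its complement such that
\begin{enumerate}[(i)]
\item every $t\in J$ lies in an open interval $J'$ for which the restriction of $(\cB,Q)$ to $\R\times J'$ is a Darboux transform of a regular solution on $J'$;
\item $\cB_0=\emptyset$ and $Q(\cdot,0)=U_0$.
\end{enumerate}
If $\cB$ is invariant under $x\mapsto-x$ and $Q$ is symmetric, we call $q=Q_{12}$ a Darboux solution of \eqref{ivp}.
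\end{definition}

The regular solution, the order $N$ and the matrix $C$ may all change with $J'$. Nothing is assumed about the size of $\cB$.

\subsection{Unique continuation}

By a \emph{test set} in $\R\times J$ we mean a nonempty open rectangle or a line $\R\times\{t_1\}$.

\begin{lemma}\label{l-rigid}
Let $E$ and $E'$ be wave functions of two regular solutions on $J$. Let $K(k)$ be an entire matrix, and put $H=E'KE^{-1}$. If $H(z,\cdot)$ is a polynomial for all $z$ in a test set $\cT$, then it is a polynomial for all $z\in\R\times J$, and its leading term does not depend on $z$.
\end{lemma}

\begin{proof}
Fix $z_1\in\cT$. By exhausting $J$, we may assume that both solutions have norm less than $\kappa/2$. For $|\Im k|\ge\kappa$ put $Y=W'^{-1}HW$. Proposition \ref{p-wave}(i) gives
\begin{equation}\label{Y}
Y(z,k)=e^{\beta'-\I\theta\sigma_3}\,Y(z_1,k)\,e^{-\beta+\I\theta\sigma_3}.
\end{equation}
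For $z\in\cT$, the matrix $Y(z,\cdot)$ is polynomially bounded in the half-planes $\pm\Im k\ge\kappa$. Let $f$ be an off-diagonal entry of $Y(z_1,\cdot)$. By \eqref{Y}, the function $fe^{\mp2\I\theta}$ is polynomially bounded for large $k\in\Sigma$, for every $z\in\cT$. The sign depends only on the entry.

If $\cT$ is a line, then $x-x_1$ is arbitrary, so $f$ decays faster than every exponential on the imaginary axis. If $\cT$ is a rectangle, take $x=x_1$ and $t\ne t_1$. Then in each half-plane $f=O(e^{-c|k|^2})$ on one of the two diagonal rays.

In both cases $f=0$. Indeed, in the upper half-plane divide $f$ by a power of $k$ to make it bounded, and multiply it by $e^{-\I L(k-\I\kappa)}$, $L>0$. The product is bounded in each of the two sectors cut out by the ray of decay, by the Phragm\'en--Lindel\"of principle. It is therefore bounded by its supremum on $\Im k=\kappa$, which is independent of $L$. Now let $L\to\infty$. The lower half-plane is treated in the same way.

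Thus $Y(z_1,k)$ is diagonal, and $\theta$ drops out of \eqref{Y}. Let $H_0k^d$ be the leading term of $H(z_1,\cdot)$. Since $W,W'\to I$ and $\beta,\beta'\to0$, we obtain $H(z,k)=k^d(H_0+o(1))$ in $\Sigma$ for every $z$. The entire function $H(z,\cdot)$ has order at most two by Proposition \ref{p-wave}(ii). The complement of $\Sigma$ consists of two sectors of opening $\pi/3<\pi/2$. By the Phragm\'en--Lindel\"of principle, $H(z,k)=O(k^d)$ in the whole plane, and the lemma follows.
\end{proof}

\begin{proposition}\label{p-dich}
If the blow-up set of a Darboux transform contains a test set $\cT$, then it is the whole strip $\R\times J$.
\end{proposition}

\begin{proof}
We use the notation of Proposition \ref{p-wave}(ii) and put
\[
\mathcal M_z=\cL_zP(z)=\{p\in\C[k]^2:\ pFC^{-1}\text{ is entire}\}.
\]
Let $d(z)$ be the least degree of a nonzero row in $\mathcal M_z$. The sets $\{d(z)\le j\}$ are closed, and $\cB=\{d(z)<N\}$.

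\emph{Step 1.} Let $z\in\cB$, and let $p\in\mathcal M_z$ have degree $d(z)$. Then $w=pFC^{-1}$ has no zeros. For if $w(k_0)=0$, then $p(k_0)=0$ and $p/(k-k_0)\in\mathcal M_z$. Moreover, every $p'\in\mathcal M_z$ of degree at most $N$ is a polynomial multiple of $p$. Indeed, the determinant of $p$ and $p'$ has degree less than $2N$ and is divisible by $\det C$, so it vanishes. Hence $p'=gp$ with $g$ rational, and $g$ has no poles because $gw$ is entire.

\emph{Step 2.} Let $d<N$ be the maximum of $d(z)$ on $\cT$. It is attained on a relatively open subset of $\cT$. Let $\cT'$ be a rectangle in this subset if $\cT$ is a rectangle, and a maximal interval in it if $\cT$ is a line. By Step 1, for $z\in\cT'$ the rows of degree at most $d$ in $\mathcal M_z$ form a one-dimensional space. This space is the kernel of a $C^1$ matrix, so it is spanned by a $C^1$ row
\[
p=p_0k^d+p_1k^{d-1}+\dots,\qquad p_0\ne0,
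\]
where $p_1=0$ if $d=0$. Put $w=pFC^{-1}$.

Since $w_x$ is entire, $p_x-\I kpS\in\mathcal M_z$. This row has degree at most $d+1\le N$, so it equals $(-\I\varepsilon k+c_1(z))p$, where $p_0S=\varepsilon p_0$. As $S^2=I$, we have $\varepsilon=\pm1$, and $\varepsilon$ is constant on $\cT'$.

If $\cT$ is a rectangle, then $w_t$ is also entire. The row $p_t-2\I k^2p(S-\varepsilon)+2kp\hat U$ thus lies in $\mathcal M_z$ and has degree at most $d+1$. It equals $(c_2k+c_3)p$, where
\[
c_2p_0=-2\I p_1(S-\varepsilon)+2p_0\hat U.
\]
Multiplying on the right by $S+\varepsilon$ and using $\hat US=-S\hat U$, we find $c_2=0$.

Hence $w_x=(c_1-\I\varepsilon k)w$ and, in the case of a rectangle, $w_t=(c_3-2\I\varepsilon k^2)w$. It follows that $w=\gamma(z)e^{-\I\varepsilon\theta}w_*(k)$ on $\cT'$, where $\gamma\ne0$ and $w_*$ is an entire row without zeros. On the whole strip define
\[
v(z,k)=e^{-\I\varepsilon\theta}\,w_*(k)\,C(k)\,E(z,k)^{-1}.
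\]
On $\cT'$ the row $v=\gamma^{-1}pP^{-1}=v_0k^d+v_1k^{d-1}+\dots$ is a polynomial of degree $d$.

\emph{Step 3.} If $\cT$ is a line, then $\cT'=\cT$. To see this, compare coefficients in $v_x=\I kv(\sigma_3-\varepsilon)-vU$:
\[
v_0\sigma_3=\varepsilon v_0,\qquad \partial_xv_0=\I v_1(\sigma_3-\varepsilon)-v_0U.
\]
Multiplication by $\sigma_3+\varepsilon$ shows that $v_0$ is constant. At a finite endpoint $z_0$ of $\cT'$, the row $vP$ would therefore be an element of $\mathcal M_{z_0}$ of degree exactly $d$. By Step 1 it is a polynomial multiple of a row of least degree. The multiplier is constant, because $vEC^{-1}$ has no zeros. So $d(z_0)=d$, which contradicts the maximality of $\cT'$.

\emph{Step 4.} In both cases $\cT'$ is a test set. Apply Lemma \ref{l-rigid} with $U'=0$ and $E'=e^{-\I\theta\sigma_3}$. Take for $K$ the matrix whose first row (if $\varepsilon=1$) or second row (if $\varepsilon=-1$) is $w_*C$, the other row being zero. We conclude that $v(z,\cdot)$ is a polynomial of degree $d<N$ for every $z$. It belongs to $\cL_z$, so every $z$ is in $\cB$.
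\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{th-uniq}(Darboux solution: uniqueness).
Let $(\cB,Q)$ be a Darboux solution on $J$. Then
\begin{enumerate}[(i)]
\item $\cB$ is closed and nowhere dense in $\R\times J$, and $\cB_t\ne\R$ for all $t$;
\item $Q$ is unbounded in every neighborhood of every point of $\cB$;
\item every Darboux solution on $J$ with the same initial value equals $(\cB,Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Locally $\cB$ is the zero set of a continuous function, so it is closed. The set of $t$ with $\cB_t=\R$ is thus closed. It is open by Proposition \ref{p-dich}, and it does not contain $0$. Hence it is empty. By Proposition \ref{p-dich} again, $\cB$ contains no rectangle.

(ii) Let $\mathcal R=J_1\times J_2$ be a small rectangle about a point $z_0$, and suppose that $Q$ is bounded on $\mathcal R\setminus\cB$. We show that $\mathcal R\cap\cB=\emptyset$. By \eqref{Gx}, the matrix $G$ is bounded for $|k|\le1$ along every horizontal segment in $\mathcal R\setminus\cB$. So are its coefficients, and by \eqref{crit} the endpoints of the segment are not in $\cB$. Hence $\mathcal R\setminus\cB=J_1\times O$, where $O$ is open and, by (i), nonempty.

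We may take $J_1$ so short that $|\tilde E(x',t,k)\tilde E(x,t,k)^{-1}-I|\le1/2$ for $x,x'\in J_1$, $t\in O$ and $|k|\le1$. Then $|\tilde E|\le2|\langle\tilde E\rangle|$. By \eqref{avg} and Gronwall's inequality, $\tilde E$ is bounded over each component of $O$, and so is $G=\tilde ECE^{-1}$. By \eqref{crit}, no such component has an endpoint in $J_2$. Thus $O=J_2$.

(iii) Consider two Darboux transforms $(\cB,Q)$ and $(\cB',Q')$ on one strip, of orders $N$ and $N'$. Suppose that $Q=Q'$ on a test set $\cT$ disjoint from $\cB\cup\cB'$. We claim that the transforms coincide. On $\cT$ we have $\tilde E'=\tilde EK$ with $K(k)$ entire and invertible. Put
\[
H=E'\operatorname{adj}(C')K^{-1}CE^{-1}.
\]
On $\cT$ this equals $\operatorname{adj}(G')G$, a monic polynomial of degree $N+N'$. By Lemma \ref{l-rigid}, $H$ is such a polynomial on the whole strip. For $z\notin\cB'$, the matrix
\[
G'H/\det C'=\tilde E'K^{-1}CE^{-1}
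\]
is both rational and entire. It is therefore a monic polynomial of degree $N$, and its rows lie in $\cL_z$. By \eqref{crit}, $z\notin\cB$ and $\tilde E=\tilde E'K^{-1}$ at $z$. By symmetry $\cB=\cB'$, and the $x$-equation gives $Q=Q'$.

Now take two Darboux solutions with the same initial value. The set of times near which they coincide is open. It contains $0$, by the claim with $\cT=\R\times\{0\}$. It is closed in $J$, by the claim with a rectangle, which exists by (i). Hence it equals $J$.
\end{proof}

\section{Global solutions}\label{s4}

\subsection{A Darboux transformation of Crank--Nicolson type}

For real $h\ne0$ put
\[
\alpha=\mu^2=\frac1{2\I h},\qquad\Theta_h(k)=k^2I-\alpha\sigma_3.
\]
The diagonal entries of $\Theta_h$ vanish at $\pm\mu$ and at $\pm\I\mu$, respectively. At these four points $|\Im k|=\frac12|h|^{-1/2}$. For $\|U\|<\frac14|h|^{-1/2}$ and $n\ge0$ we may therefore define
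\[
\cL^n_x(U)=\{p\in\C[k]^2:\ p\,W(x,\cdot)\,\Theta_h^{-n}\text{ is holomorphic at }\pm\mu,\pm\I\mu\}.
\]
These are $4n$ linear conditions on $p$. They are independent, by Hermite interpolation. Let $\tau_n(U)(x)$ be their determinant on rows of degree less than $2n$. Since $\cL_x^n(0)=\C[k]^2\Theta_h^n$, we can normalize it by $\tau_n(0)=1$. Where $\tau_n(U)\ne0$, let $G$ be the monic matrix of degree $2n$ with rows in $\cL^n_x(U)$, and put
\[
\cD_h^{(n)}U=U+\I[\sigma_3,G_1],\qquad\cD_h=\cD_h^{(1)}.
\]
This construction has three elementary properties.
\begin{enumerate}[(a)]
\item The maps $U\mapsto\tau_n(U)-1\in X$ and $U\mapsto\tau_n(U)\cD_h^{(n)}U\in\cX$ are holomorphic. By Cramer's rule, they are polynomials without constant term in the entries of $U$ and of the jets of $Z$ at the four points.
\item The construction commutes with translations, with $U\mapsto-U=\sigma_3U\sigma_3$ and with $U\mapsto-U^\sharp$. For the last map, note that $-U^\sharp$ has Weyl matrix $W^\sharp$, and that $\Theta_h^\sharp=\Theta_h$.
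\item If $U(t)$ is a regular solution in the above ball, then $\cD_h^{(n)}U(t)$ is a Darboux transform of order $2n$, with blow-up set $\{\tau_n(U(t))(x)=0\}$. To see this, normalize $E(z_1,k)=I$, and let the rows of $C$ be a basis of $\cL^n_{x_1}(U(t_1))$. Then $\deg\det C=4n$. For an entire row $f$, the row $fC^{-1}$ is entire exactly when $fW(z_1,\cdot)\Theta_h^{-n}$ is holomorphic at the four points. Proposition \ref{p-wave}(i) now gives $\cL_z=\cL^n_x(U(t))$, because diagonal matrices commute with $\Theta_h$.
\end{enumerate}

The Crank--Nicolson operator for the linear part of \eqref{akns} is
\[
\mathcal C_h=\big(1-\tfrac{\I h}2\sigma_3\partial_x^2\big)^{-1}\big(1+\tfrac{\I h}2\sigma_3\partial_x^2\big).
\]

\begin{proposition}\label{p-cn}
There are $\epsilon,c>0$, independent of $h$, with the following properties. On the ball $\mathcal O_h=\{\|U\|<\epsilon|h|^{-1/2}\}$ the function $\tau_1(U)$ has no zeros, $\cD_h:\mathcal O_h\to\cX$ is holomorphic with Lipschitz constant $c$, and
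\begin{enumerate}[(i)]
\item $\operatorname{Lip}(\cD_h+\mathcal C_h)\le c|h|R^2$ on every ball $\{\|U\|<R\}\subset\mathcal O_h$;
\item $\cD_{-h}\cD_hU=U$ and $\cD_h^{(n+1)}U=\cD_h^{(n)}\cD_hU$, and the functions $\tau_{n+1}(U)$ and $\tau_n(\cD_hU)$ have the same zeros;
\item for fixed $U\in\cX^\infty$, one has $-\cD_hU=\Phi_hU+O(|h|^{3/2})$ in $\cX$ as $h\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $\|U\|<\epsilon_0|h|^{-1/2}$, with $\epsilon_0$ small. For a matrix function $Y(k)$, let $Y_\pm$ consist of the first column of $Y(\pm\mu)$ and the second column of $Y(\pm\I\mu)$. Put
\[
\Xi_\pm=\pm W_\pm\operatorname{diag}(\mu,\I\mu)W_\pm^{-1}.
\]
For a matrix polynomial $Y=\sum Y_jk^j$ we have
\begin{equation}\label{eval}
(YW)_\pm=\Big(\sum Y_j\,\Xi_\pm^j\Big)W_\pm.
\end{equation}
Since $\|W_\pm-I\|\le2\epsilon_0$, the matrix $\Xi_+-\Xi_-$ is invertible over $X_+$, and its inverse is $O(|h|^{1/2})$. The conditions on $G=k^2I+G_1k+G_2$ read $\Xi_\pm^2+G_1\Xi_\pm+G_2=0$. They are uniquely solvable at every $x$, with
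\[
G_1=-(\Xi_+^2-\Xi_-^2)(\Xi_+-\Xi_-)^{-1}=O(|h|^{-1/2}).
\]
Thus $\cD_h$ is odd, holomorphic and $O(|h|^{-1/2})$ on the ball of radius $\epsilon_0|h|^{-1/2}$. On the ball of half this radius, the Cauchy estimates give
\begin{equation}\label{cauchy}
\|d\cD_h(U)\|\le c,\qquad\|d\cD_h(U)-d\cD_h(0)\|\le c|h|\,\|U\|^2.
\end{equation}
Choose $\epsilon<\epsilon_0/2$ with $c\epsilon<\epsilon_0$, and write $\tilde U=\cD_hU$.

(i) By (c), applied to the local solution with initial value $U$, equation \eqref{Gx} holds. Its coefficients give
\begin{equation}\label{bt}
\begin{gathered}
\I[\sigma_3,G_1]=\tilde U-U,\qquad
\I[\sigma_3,G_2]=\tilde UG_1-G_1U-\partial_xG_1,\\
\partial_xG_2=\tilde UG_2-G_2U.
\end{gathered}
\end{equation}
Linearize these relations at $U=0$, where $G_1=0$ and $G_2=-\alpha\sigma_3$. By the first two, the off-diagonal parts of $G_1$ and $G_2$ are $-\frac\I2\sigma_3(\tilde U-U)$ and $\frac14(\tilde U-U)_x$. The third becomes $\frac14(\tilde U-U)_{xx}=\alpha\sigma_3(\tilde U+U)$. This says that $d\cD_h(0)=-\mathcal C_h$, and (i) follows from \eqref{cauchy}.

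(ii) By Lemma \ref{l-diag}, $GW=\tilde W\Delta$ near the four points, with $\Delta$ diagonal. The matrix $\Delta\Theta_h^{-1}$ is holomorphic there. It is invertible, because $\det G=\det\Theta_h$. Hence $pG\in\cL_x^{n+1}(U)$ if and only if $p\in\cL_x^n(\tilde U)$. Since $\cL_x^{n+1}(U)\subset\cL_x^1(U)=\C[k]^2G$, we obtain
\[
\cL_x^{n+1}(U)=\cL_x^n(\tilde U)\,G.
\]
Multiplication by $G$ raises degrees by two, and subleading coefficients of monic matrices add under multiplication. This proves the statements about $\tau_{n+1}$ and $\cD_h^{(n+1)}$.

Let $G'$ be the matrix that defines $\cD_{-h}\tilde U$. Since $\Theta_{-h}\Theta_h=(k^4-\alpha^2)I$, the product $G'GW=G'\tilde W\Delta$ vanishes at all four points. So $G'G=(k^4-\alpha^2)I$. Hence $G_1'+G_1=0$, that is, $\cD_{-h}\tilde U=U$.

(iii) Regard $U$ as the initial value of a smooth solution. At the four points, $Z$ and $Z_t$ are $O(|h|^{1/2})$ in $\cX^2$. This follows from \eqref{ric}, solved in $\cX^2$, and from the Cauchy estimate for $U\mapsto Z$. Formulas \eqref{beta} and \eqref{BW} of Appendix \ref{appA} then give $\frac\I2BW=k^2W\sigma_3+O(|h|^{1/2})$ in $X^1$. Consider the monic polynomial
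\[
G^0=\sigma_3\big(\tfrac\I2B-\alpha\big)=k^2I+\I k\sigma_3U-\alpha\sigma_3+\Pi,\qquad\Pi=\tfrac12(U^2-U_x).
\]
We have $G^0W=\sigma_3W(k^2\sigma_3-\alpha)+O(|h|^{1/2})$, so $(G^0W)_\pm=O(|h|^{1/2})$. Applying \eqref{eval} to the linear polynomial $G-G^0$, we find
\[
G_1=\I\sigma_3U+O(|h|),\qquad G_2=-\alpha\sigma_3+\Pi+O(|h|^{1/2})\qquad\text{in }X^1.
\]
The first relation in \eqref{bt} gives $\tilde U=-U+O(|h|)$. The third then gives, in $X$,
\[
\alpha\sigma_3(\tilde U+U)=\Pi_x+U\Pi+\Pi U+O(|h|^{1/2})=-\tfrac12(U_{xx}-2U^3)+O(|h|^{1/2}).
\]
Thus $-\tilde U=U+\I h\sigma_3(U_{xx}-2U^3)+O(|h|^{3/2})=\Phi_hU+O(|h|^{3/2})$.
\end{proof}

We now show that the second factor in \eqref{idea} creates no singularity.

\begin{proposition}\label{p-iter}
Let $\mathcal K\subset\cX$ be compact and let $T>0$. There are an open set $\mathcal V\supset\mathcal K$ and numbers $R,h_0>0$ with the following property. If $0<|h|<h_0$ and $0\le j\le T/|h|$, then $(\cD_{-h}\Phi_h)^j$ is a holomorphic map from $\mathcal V$ to the ball $\|U\|<R$.
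\end{proposition}

\begin{proof}
Put $R=2+\max_{\mathcal K}\|U\|$ and $\mathcal F_h=-\cD_{-h}\Phi_h$. This map is odd, so it suffices to treat its iterates. For small $h$, \eqref{lip-flow} and Proposition \ref{p-cn}(i) give, on the ball $\|U\|<R$,
\[
\mathcal F_h=L_h+h\mathcal N_h,\qquad L_h=\mathcal C_{-h}e^{\I h\sigma_3\partial_x^2},\qquad\operatorname{Lip}\mathcal N_h\le c_2.
\]
The symbol of $L_h^j$ is $\exp\big(\I j\sigma_3(2\arctan(h\xi^2/2)-h\xi^2)\big)$. The second derivative of its phase is $O(j|h|)$, uniformly in $\xi$. By (X2), $\|L_h^j\|\le c_1$ for $j|h|\le T$. The constants $c_1\ge1$ and $c_2$ do not depend on $h$.

Let $U_*\in\cX^\infty$ and $\|U_*\|<R-1$. By Proposition \ref{p-cn}(ii), (iii),
\[
\mathcal F_hU_*=\cD_{-h}\cD_hU_*+O(|h|^{3/2})=U_*+h\eta_h,\qquad\eta_h\to0\quad(h\to0).
\]
The differences $e_j=\mathcal F_h^jU_0-U_*$ satisfy
\[
e_{j+1}=L_he_j+h\big(\mathcal N_h(U_*+e_j)-\mathcal N_h(U_*)\big)+h\eta_h.
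\]
If $\|e_l\|<1$ for all $l<j$, the discrete Duhamel formula and Gronwall's inequality yield
\[
\|e_j\|\le c_1e^{c_1c_2T}\big(\|e_0\|+T\|\eta_h\|\big).
\]
Let $\varrho=(2c_1e^{c_1c_2T})^{-1}$. If $\|U_0-U_*\|<\varrho$ and $T\|\eta_h\|<\varrho$, induction gives $\|e_j\|<1$ for all $j\le T/|h|$. The radius $\varrho$ is independent of $U_*$. We can therefore cover $\mathcal K$ by finitely many such balls and take their union for $\mathcal V$.
\end{proof}

\subsection{Global solutions beyond blow-up}

\begin{theorem}\label{th-main}(Darboux solution: global existence).
For every $U_0\in\cX$ there is exactly one Darboux solution on $\R$ with initial value $U_0$. In particular, for $\sigma=\pm1$ and every $q_0\in M^{\infty,1}(\R)$, problem \eqref{ivp} has exactly one global Darboux solution $q$. It has the following properties.
\begin{enumerate}[(i)]
\item The blow-up set $\cB$ is closed and nowhere dense, and it contains no line $\R\times\{t\}$. It consists exactly of the points near which $|q(x,t)|+|q(-x,t)|$ is unbounded.
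\item Outside $\cB$, the function $q$ is continuous and solves \eqref{nnls} in distributions. It is $C^\infty$ there if $q_0$ is smooth with bounded derivatives. It equals the regular solution on the maximal interval of existence of the latter.
\item Near every time, $q$ is a Darboux transform of finite order of a regular solution of the same equation \eqref{nnls}.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $T>0$ and apply Proposition \ref{p-iter} to a compact set $\mathcal K\ni U_0$. Let $\delta=\delta(R)$. Choose $0<h<\min(h_0,\delta)$ so small that $\Phi_sV\in\mathcal O_h$ whenever $\|V\|<R$ and $|s|\le\delta$. For $0\le j\le T/h$ and $t\in J_j=(jh-\delta,jh+\delta)$ put
\begin{equation}\label{formula}
V_j(t)=\Phi_{t-jh}(\cD_{-h}\Phi_h)^jU_0,\qquad
Q(\cdot,t)=\cD_h^{(j)}V_j(t),\qquad
\cB_t=\{\tau_j(V_j(t))=0\}.
\end{equation}
By (c), this is a Darboux transform of the regular solution $V_j$.

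We check that these transforms agree on overlaps. The function $\cD_hV_{j+1}(t)$ is continuous with values in $\cX$, and it solves \eqref{akns} by (c) and Proposition \ref{p-dt}. So it is a regular solution. At $t=(j+1)h$ it equals
\[
\cD_h\cD_{-h}\Phi_hV_j(jh)=V_j((j+1)h).
\]
Hence $\cD_hV_{j+1}=V_j$ on $J_j\cap J_{j+1}$. By Proposition \ref{p-cn}(ii), the definitions \eqref{formula} for $j$ and $j+1$ agree there.

For negative times we replace $h$ by $-h$. This gives transforms on intervals $J_{-j}$, and the same transform on $J_0$. Since $J_i\cap J_j\subset J_l$ for $i<l<j$, all the definitions agree. We obtain a Darboux solution on $(-T,T)$. By Theorem \ref{th-uniq}(iii), the solutions for different $T$ fit together to form the unique global one.

If $U_0$ is symmetric, then so are all $V_j$ and $Q$, by (b). If $U_0\in\cX^\infty$, then all $V_j$ are smooth. The remaining assertions follow from Proposition \ref{p-dt} and Theorem \ref{th-uniq}, since a regular solution is its own Darboux transform of order zero.
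\end{proof}

By uniqueness in $M^{\infty,1}$, the solution does not depend on which of the three spaces $X$ is used to construct it.

\begin{theorem}\label{th-mero}(Darboux solution: meromorphic dependence on the data).
Let $\mathcal K\subset\cX$ be compact and let $t_0\in\R$. There are an open set $\mathcal V\supset\mathcal K\cup\{0\}$, a compact interval $J$ with $t_0$ in its interior, and holomorphic maps
\[
\tau-1:\mathcal V\to C(J;X),\qquad g:\mathcal V\to C(J;\cX),
\]
both vanishing at $0$, with the following property. For every $U_0\in\mathcal V$, the global Darboux solution satisfies
\[
\cB=\{\tau(U_0)=0\},\qquad Q=g(U_0)/\tau(U_0)\qquad\text{in }\R\times J.
\]
In particular, if initial values converge in $\cX$, then the solutions converge locally uniformly outside the blow-up set of the limit.
\end{theorem}

\begin{proof}
Take $T>|t_0|$ and apply Proposition \ref{p-iter} to $\mathcal K\cup\{0\}$. Formula \eqref{formula} then holds near $t_0$, with the same $h$ and $j$, for all $U_0\in\mathcal V$. Put $\tau=\tau_j(V_j(t))$ and $g=\tau\,\cD_h^{(j)}V_j(t)$. These maps are holomorphic by (a) and Proposition \ref{p-iter}.
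\end{proof}

\begin{corollary}\label{cor}
Let $(\cB^\lambda,Q^\lambda)$ be the global solution with initial value $\lambda U_0$, $\lambda\in\C$.
\begin{enumerate}[(i)]
\item For every $z$, the function $\lambda\mapsto Q^\lambda(z)$, which for small $|\lambda|$ is given by the regular solution, is meromorphic in $\C$. It is holomorphic wherever $z\notin\cB^\lambda$.
\item For all but countably many $\lambda$, the set $\cB^\lambda$ has Lebesgue measure zero.
\item Let $q_0$ be holomorphic in a strip $|\Im x|<a\le\infty$ and bounded in every smaller strip. Then for every $t$, the function $q(\cdot,t)$ extends meromorphically to the same strip, and $\cB_t$ is discrete.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{th-mero} with $\mathcal K=\{\lambda U_0:|\lambda|\le2L\}$ and arbitrary $L$. The function $\tau(\lambda U_0)(z)$ is bounded for $z\in\R\times J$, $|\lambda|\le2L$, and it equals $1$ at $\lambda=0$. By Jensen's formula it has at most $n_0$ zeros in $|\lambda|\le L$, where $n_0$ is independent of $z$. Hence
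\[
\sum_{|\lambda|\le L}|\cB^\lambda\cap\mathcal R|\le n_0|\mathcal R|
\]
for every bounded rectangle $\mathcal R\subset\R\times J$. This proves (ii).

In (iii), the map $y\mapsto U_0(\cdot+y)$ is holomorphic from the strip to $W^{2,\infty}\subset M^{\infty,1}$. Let $\mathcal K$ be the image of a closed rectangle that contains a real point $y\notin\cB_t$ in its interior. For real $y$, translation invariance shows that $Q(y,t)$ is the value of $(g/\tau)(U_0(\cdot+y))$ at $(0,t)$. The numerator and the denominator are holomorphic in $y$, and the denominator is not identically zero. Such rectangles exhaust the strip.
\end{proof}

Item (iii) is a form of the Painlev\'e property. For solutions that are locally holomorphic in both $x$ and $t$, meromorphic extension in $x$ was proved by Domrin \cite{Do}.

\begin{theorem}\label{th-cons}(Darboux solution: conservation laws).
Let $X=H^1(\R)$ or $H^1(\mathbb T)$, and let $q_0\in X$. If $\cB_t=\emptyset$, then $q(\cdot,t)\in X$, and for large $|\Im k|$ the integral
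\[
\mathcal I(U,k)=\int UZ\,dx
\]
over the line or the circle takes the same value at $U=Q(\cdot,t)$ and at $U=U_0$. In particular, with $r(x,t)=\sigma\overline{q(-x,t)}$, the mass, momentum and energy
\[
I_1=\int qr\,dx,\qquad I_2=\int qr_x\,dx,\qquad I_3=\int(q_xr_x-q^2r^2)\,dx
\]
have their initial values at every such time.
\end{theorem}

\begin{proof}
The flow $\Phi_t$ conserves $\mathcal I$. For smooth solutions this follows from $(UZ)_t=(\beta_t)_x$, see \eqref{beta}, and the general case follows by approximation.

Next let $\tilde U=\cD_h^{(n)}U$, where $\tau_n(U)\in1+X$ has no zeros. For the present spaces $X$ this implies $1/\tau_n(U)\in1+X$. So $\tilde U\in\cX$, and the coefficients of $G$ have entries in $X_+$. For large $|\Im k|$, the diagonal matrix $k^{-2n}\Delta$ from Lemma \ref{l-diag} is close to $I$, so it has a logarithm over $X_+$. The derivative of this logarithm is $\tilde U\tilde Z-UZ$, and it integrates to zero. Thus every map in \eqref{formula} conserves $\mathcal I$.

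Finally, put $\zeta=2\I k$ and $m=Z_{21}$. By \eqref{ric}, $m=(\zeta-\partial_x)^{-1}(r+qm^2)$. Since $\zeta(\zeta-\partial_x)^{-1}\to1$ strongly as $k\to\I\infty$, we obtain
\[
\mathcal I_{11}=\int qm\,dx=\zeta^{-1}I_1+\zeta^{-2}I_2-\zeta^{-3}I_3+o(\zeta^{-3}).\qedhere
\]
\end{proof}

\begin{remark}(Concluding remarks to Theorem \ref{th-main}).
\begin{enumerate}[(i)]
\item The solutions of \cite[Theorems 3 and 6]{RS} arise from a regular solution through $L$ Blaschke--Potapov factors. Clearing denominators turns these factors into a Darboux transform of order $L$. By Theorem \ref{th-uniq}, those solutions agree with ours wherever they are defined.
\item For $q_0\in H^1(\R)$, the set $\cB\cap\{|t|\le T\}$ is compact for every $T$, because $\tau-1\in C(J;H^1(\R))$ in Theorem \ref{th-mero}.
\item We do not prove that $\cB$ has measure zero for every datum, nor that every solution has times with $\cB_t=\emptyset$ after its first blow-up.
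\end{enumerate}
\end{remark}

\section{Solutions with non-discrete blow-up sets}\label{s5}

In \cite{RS} the blow-up set is shown to be discrete under a transversality condition. Some such condition is necessary, even for smooth decaying data.

\begin{theorem}\label{th-ex}(Blow-up on a compact set).
Let $\sigma=1$ and let $K\subset\R$ be compact. For every sufficiently large $L$ there are $q_0\in\bigcap_mH^m(\R)$ and $T>0$ such that
\[
\cB_T=(L+K)\cup(-L-K).
\]
\end{theorem}

We do not claim that $T$ is the first blow-up time.

\begin{proof}
\emph{Step 1.} Choose a smooth function $\varphi_0$ on $[0,\infty)$ that equals $\cosh x$ outside $[1,3]$, equals $(x-2)^4$ near $x=2$, and is positive for $x\ne2$. Choose a smooth $\omega\ge0$ with zero set $K$ such that $\omega(y)=y^4$ for large $|y|$. For small $\eta>0$, define $\varphi_\eta$ by replacing $(x-2)^4$ with $\eta^4\omega((x-2)/\eta)$.

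For $\eta\ge0$ let $r_\eta=\varphi_\eta-\varphi_\eta''$, extended by zero to $x<0$. This function is supported in $[1,3]$, and $r_\eta\to r_0$ in $H^1$ as $\eta\to0$. Let $U$ be the smooth symmetric solution with $r(x,0)=r_\eta(x)$ and $q(x,0)=r_\eta(-x)$. It exists on an interval independent of $\eta$.

Normalize $E(0,0,k)=I$, and let $(\cB,Q)$ be the Darboux transform with $C=kI+\frac\I2\Lambda$. It is symmetric, because $E^\sharp=E$ and $C^\sharp=-C$. Put
\[
\psi_\pm(z)=E(z,\pm\I/2)\,(1,\mp1)^T,\qquad m_\pm=\psi_{\pm,2}/\psi_{\pm,1}.
\]
The module $\cL_z$ is defined by $p(\pm\I/2)\psi_\pm=0$, so $\tau=\det(\psi_+,\psi_-)$. For $t=0$ and $x\ge0$ we have $q=0$, and the $x$-equation gives
\[
\psi_{\pm,1}=e^{\pm x/2},\qquad m_\pm=\varphi_\eta'\mp\varphi_\eta,\qquad\tau=2\varphi_\eta.
\]
Hence $\cB_0=\pm(2+\eta K)$ for $\eta>0$. It remains to find an earlier time at which $Q$ is smooth and decays.

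\emph{Step 2.} Let $\eta=0$ and $y=x-2$. By \eqref{akns}, $q$ vanishes to infinite order at the point $(2,0)$. Modulo functions with this property, \eqref{lax} gives
\[
m_x=2\I km-r,\qquad m_t=4\I k^2m-2kr+\I r_x
\]
for $m=m_\pm$ and $k=\pm\I/2$. Eliminating $r$, we get $m_t=-\I m_{xx}$. The full Taylor series of $m_--m_+$ at $(2,0)$ is therefore $2(y^4-12\I ty^2-12t^2)$. The modulus of this polynomial is at least $y^4+t^2$. So $(2,0)$ is an isolated zero of $\tau$, and $\tau(\cdot,t)$ has no zeros on $[0,4]$ for small $t\ne0$.

\emph{Step 3.} For $x\ge4$ put $m=m_+$ and $n=1/m_-$. At $(4,0)$ both have modulus $e^{-4}$. They satisfy
\[
m_x=-m-r-qm^2,\qquad n_x=-n+q+rn^2,\qquad
Q=U-\frac2{1-mn}\begin{pmatrix}0&n\\m&0\end{pmatrix}.
\]
Fix a small $T_0>0$ such that, for $\eta=0$ and $t=-T_0$,
\[
\tau\ne0\text{ on }[0,4],\qquad |m|,|n|<\tfrac12\text{ at }x=4,\qquad\sup_{x\ge4}(|q|+|r|)<\tfrac14.
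\]
By Proposition \ref{p-wave}(iii), these conditions persist for small $\eta>0$. The equations for $m$ and $n$ then keep $|m|,|n|<1/2$ on $[4,\infty)$. They also give $\partial_x|m|\le-\frac12|m|+|r|$ and $\partial_x|n|\le-\frac12|n|+|q|$. So $m$ and $n$ lie in $L^2(4,\infty)$, and by the equations so do all their derivatives. By symmetry, $\cB_{-T_0}=\emptyset$ and $Q(\cdot,-T_0)$ belongs to every Sobolev space on $\R$.

By Theorem \ref{th-uniq}, the global solution with initial value $Q(\cdot,-T_0)$ blows up at time $T_0$ exactly on $\pm(2+\eta K)$. The scaling $q\mapsto\eta q(\eta x,\eta^2t)$ maps Darboux solutions to Darboux solutions. It yields the assertion with $L=2/\eta$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p-wave}}\label{appA}

It suffices to work on a compact time interval. First let $U$ be smooth. Then $E$ exists by the compatibility of \eqref{lax}. Put $\Gamma=W^{-1}(BW-W_t)$. This matrix is bounded in $x$ and satisfies $D_t-\Gamma_x+[D,\Gamma]=0$. As in Lemma \ref{l-diag}, its off-diagonal part vanishes. The diagonal part of $W\Gamma=BW-W_t$ then gives
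\[
\Gamma=-2\I k^2\sigma_3-\I\sigma_3U^2+(2kU+\I\sigma_3U_x)Z.
\]
By \eqref{ric}, $2kUZ=\I\sigma_3U(U-ZUZ-Z_x)$. So the formula in (i) holds, with $\beta(z_1,k)=0$ and
\begin{equation}\label{beta}
\beta_x=UZ,\qquad\beta_t=\I\sigma_3\big((UZ)_x-2UZ_x-(UZ)^2\big).
\end{equation}
Moreover,
\begin{equation}\label{BW}
BW+2\I k^2W\sigma_3=Z_t+W\beta_t.
\end{equation}
Integrate \eqref{beta} along the path $z_1\to(y,t_1)\to(y,t)\to z$, and average over $y$ with a fixed test function $\rho$ of integral one:
\begin{equation}\label{beta-int}
\begin{split}
\beta(z,k)={}&\int\rho(y)\Big(\int_{x_1}^y(UZ)(s,t_1)\,ds+\int_y^x(UZ)(s,t)\,ds\Big)dy\\
&-\I\sigma_3\int_{t_1}^t\!\int\big(\rho'UZ+2\rho UZ_x+\rho(UZ)^2\big)\,dy\,dt'.
\end{split}
\end{equation}
By \eqref{ric}, the right side contains no derivative of $U$. Also, for any $k_0$, put $P=E(z,k_0)$ and define $S,\hat U,F$ as in (ii). Subtracting the Lax equations at $k$ and $k_0$ gives
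\begin{equation}\label{gauge}
F_x=-\I(k-k_0)SF,\qquad F_t=\big(-2\I(k^2-k_0^2)S+2(k-k_0)\hat U\big)F.
\end{equation}

Now approximate a regular solution by smooth ones, whose wave functions equal $I$ at $z_1$. By \eqref{beta-int}, these wave functions converge locally uniformly for $|\Im k|>2\sup\|U(t)\|$. By \eqref{gauge}, with $k_0$ in this region, they converge locally uniformly for all $k$. The limit is a wave function, and it satisfies the formula in (i), \eqref{beta-int} and \eqref{gauge}. The choice $k_0=0$ gives (ii). The same convergence argument gives (iii).

Finally, $|\beta|\le c_z\sup_t(\|Z\|+\|Z_x\|)$ by \eqref{beta-int}. We know that $Z\to0$ in $\Sigma$, and
\[
Z_x=\partial_x(\partial_x+2\I k\sigma_3)^{-1}(U-ZUZ).
\]
For $k\in\Sigma$ the operator $\partial_x(\partial_x+2\I k\sigma_3)^{-1}$ has norm at most $3$. As $k\to\infty$ it tends to zero on the dense set $\cX^1$, and hence uniformly on the compact set of values $U(t)$. Thus $\beta\to0$.\qed

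\section{Proof of Proposition \ref{p-dt}}\label{appB}

Let $U$ be smooth. Since $\tilde E$ is invertible for all $k$, the rational matrices
\[
\tilde A=\tilde E_x\tilde E^{-1}=(G_x+GA)G^{-1},\qquad
\tilde B=\tilde E_t\tilde E^{-1}=(G_t+GB)G^{-1}
\]
are entire, hence polynomial. Expansion at infinity gives $\tilde A=-\I k\sigma_3+Q$ and
\[
\tilde B-2k\tilde A=\big(G_t-2kG_x+\I G\sigma_3(U_x-U^2)\big)G^{-1}=\I\sigma_3(U_x-U^2)-2\partial_xG_1.
\]
The off-diagonal part of $G_1$ is $G_1^o=-\frac\I2\sigma_3(Q-U)$. By the coefficient of $k^{N-1}$ in \eqref{Gx}, the diagonal part of $\partial_xG_1$ is
\[
QG_1^o-G_1^oU=\tfrac\I2\sigma_3(Q^2-U^2).
\]
Hence $\tilde B=2k\tilde A+\I\sigma_3(Q_x-Q^2)$. So $\tilde E$ solves \eqref{lax} with the potential $Q$, and $Q$ solves \eqref{akns}.

For a general regular solution, approximate $U$ by smooth solutions and keep $C$ and $E(z_1,\cdot)$ fixed. By Proposition \ref{p-wave}(iii), the functions $\tau$, $G$, $Q$ and $\tilde E$ converge locally uniformly outside $\cB$. The $x$-equation, \eqref{weak} and \eqref{akns} all pass to the limit.\qed

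\end{document}
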